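\documentclass[notitlepage,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Local quantum Fisher information and one-way quantum deficit at any
distance and temperature in the $XX$ chain with three-spin interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local quantum Fisher information and the one-way quantum
deficit of two spins at any distance $m$ and any temperature in the spin-1/2
$XX$ chain with three-spin interaction of relative strength $\alpha$.
We prove that both measures vanish at isolated values of $\alpha$, which become
dense exactly in the phase $\alpha>1$. The first zero locates the quantum
critical point $\alpha=1$ with an error of order $m^{-2}$, uniformly in the
temperature. The ground-state derivative jump for every $m$, the long-distance
decay and the critical scaling function are also derived.
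\end{abstract}
\maketitle

\section{Introduction}
A bipartite state can carry quantum correlations without being entangled
\cite{Modi2012}. Two measures of such correlations have a direct operational
meaning. The local quantum Fisher information (LQFI) gives the precision of
phase estimation under the least favorable local generator
\cite{Girolami2014,Kim2018}. The one-way quantum deficit (OWQD) gives the least
entropy produced by a local measurement \cite{Oppenheim2002,Streltsov2011}.

Such measures are often used to search for quantum phase transitions.
In Ref.~\cite{Werlang2010} thermal discord was used to find critical points
from data at nonzero temperature, and in Ref.~\cite{Ribeiro2024} the leading
detectors of this kind were compared. In Ref.~\cite{Csepanyi2026} a
nonanalyticity that survives at nonzero temperature was found in
order-parameter correlation times. The discord and deficit of distant spins in
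the ordinary $XX$ chain were computed in Ref.~\cite{Ciliberti2013}.
The $XX$ chain with three-spin interaction has a transition at the coupling
ratio $\alpha=1$ \cite{Lou2004}. In Ref.~\cite{Antal1998} the three-spin term
was treated as an energy current, and the ground-state correlations were found
to decay faster when the current flows. The transition has been detected by
steered coherence \cite{Hu2020}, and nearest-neighbor discord has been studied
in an anisotropic version of the model \cite{Mahboob2025}. The work closest to
ours is Ref.~\cite{Ye2020}, where Ye, Li, Liang and Fei evaluated the
ground-state LQFI and OWQD at distances $m=1,2,3$ and observed a jump of their
derivatives at $\alpha=1$.

That jump disappears at every temperature $T>0$, and we know of no estimate of
this critical point from two-spin thermal data with a proved error bound.
Here we obtain one. For each $m\ge3$ and each $T\ge0$ the two measures have a
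common first zero $\alpha_m^*$, and
\begin{equation}\label{main}
\frac{2}{(m+1)^2}<1-\frac1{\alpha_m^*}<\frac{5\pi^2}{(m+2)^2}.
\end{equation}
We count all the zeros and show that $m^2(\alpha_m^*-1)\to2\pi^2$ at every
$T>0$. For the ground state we find the derivative jump for all $m$, and show
that every $m\ge2$ also produces a singularity which is not a phase transition.
The calculation corrects the values in Ref.~\cite{Ye2020} for $m\ge2$,
$\alpha>1$. Sec.~II contains the definitions and tools. The chain is analyzed
in Sec.~III, and Sec.~IV summarizes the results and their limits.

\section{Preliminaries}
We fix the normalization of the two measures and list the standard facts used
below.

{\sf Local quantum Fisher information}~
For a two-qubit state $\rho=\sum_i\rho_i|\psi_i\rangle\langle\psi_i|$, the LQFI
is \cite{Girolami2014,Kim2018}
\begin{equation}\label{defQ}
Q=\min_{|\vec r|=1}F(\vec r),\qquad
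F(\vec r)=\sum_{i<j}\frac{(\rho_i-\rho_j)^2}{\rho_i+\rho_j}
|\langle\psi_i|\vec r\cdot\vec\sigma\otimes I|\psi_j\rangle|^2 .
\end{equation}

{\sf One-way quantum deficit}~
Let $\widetilde\rho_{\vec r}$ be the state obtained by measuring
$\vec r\cdot\vec\sigma$ on the second qubit and discarding the outcome. The
OWQD is \cite{Streltsov2011}
\begin{equation}\label{defD}
\Delta=\min_{|\vec r|=1}S(\widetilde\rho_{\vec r})-S(\rho)
=\min_{|\vec r|=1}S(\rho\|\widetilde\rho_{\vec r}).
\end{equation}
Entropies and $\log$ are in base 2, and $\ln$ is the natural logarithm.

{\sf Orthogonal polynomials}~
The following facts can be found in Ref.~\cite{Szego}. An integral without
limits is over $x\in[-1,1]$. On this interval the Legendre polynomials satisfy
$|L_j|\le L_j(1)=1$ and $|L_j'|\le j(j+1)/2$. The polynomials
$p_j=\sqrt{j+1/2}\,L_j$ are orthonormal. By the Cauchy--Schwarz inequality, a
real polynomial $p\ne0$ of degree less than $n$ obeys
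\begin{equation}\label{chr}
p(x)^2\le\frac{n^2}{2}\int p^2 ,
\end{equation}
and the inequality is strict if $n\ge2$ and $|x|<1$.

Let $\omega$ be an integrable weight that is positive almost everywhere. Let
$\phi_j=\gamma_jx^j+\cdots$ be its orthonormal polynomials and
$x_1>\dots>x_n$ the zeros of $\phi_n$. For $\deg p<n$ and real $y$, Gauss
quadrature gives
\begin{equation}\label{gauss}
\int(y-x)p^2\omega=\sum_{i=1}^nc_i(y-x_i)p(x_i)^2,\qquad c_i>0 .
\end{equation}
For $\omega=\sqrt{1-x^2}$, $\phi_n$ is proportional to the Chebyshev polynomial
$U_n(\cos q)=\sin((n+1)q)/\sin q$, and
\begin{equation}\label{cheb}
1-x_1=\lambda_n\equiv1-\cos\frac{\pi}{n+1},\qquad
c_1=\frac{\pi(1-x_1^2)}{n+1},\qquad U_n'(x_1)=\frac{n+1}{1-x_1^2}.
\end{equation}
Finally, suppose that $\ln\omega(\cos q)$ is integrable. Then the angles
$\arccos x_i$ become uniformly distributed in $[0,\pi]$ as $n\to\infty$, and
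\begin{equation}\label{sz}
\lim_{j\to\infty}\frac{4^j}{\pi\gamma_j^2}
=\exp\Big[\frac1\pi\int_0^\pi\ln\omega(\cos q)\,dq\Big]
\end{equation}
(Sec.~12.7 of Ref.~\cite{Szego}).

\section{Quantum phase transition of the $XX$ chain with three-spin
interaction at any distance and temperature}
We consider the infinite chain \cite{Lou2004,Ye2020}
\begin{equation}
H=-\sum_l\big[J(S_l^xS_{l+1}^x+S_l^yS_{l+1}^y)
+J'(S_{l-1}^xS_l^zS_{l+1}^y-S_{l-1}^yS_l^zS_{l+1}^x)\big]
\end{equation}
with $J,J'>0$, in its Gibbs state at temperature $T$. We write
\begin{equation}
\alpha=J'/J,\qquad y=1/\alpha,\qquad \delta=1-y,\qquad b=J'/(2T).
\end{equation}
The ratio $\alpha$ is varied at fixed $b\in(0,\infty]$, and $b=\infty$ is the
ground state.

The Jordan--Wigner transformation
$S_l^+=\prod_{j<l}(1-2c_j^\dagger c_j)c_l^\dagger$ gives
\begin{equation}
H=\sum_l\Big[-\frac J2c_l^\dagger c_{l+1}
+\frac{iJ'}4c_l^\dagger c_{l+2}+{\rm h.c.}\Big].
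\end{equation}
With $c_l\propto\sum_ke^{-ikl}c_k$, the dispersion is
$\epsilon(k)=-\cos k\,(J-J'\sin k)$. It is odd in $q=\pi/2-k$, and for
$0<q<\pi$ it equals $-J'E(\cos q)$, where
\begin{equation}
E(x)=(y-x)\sqrt{1-x^2}.
\end{equation}
Put $w(x)=\tanh[bE(x)]$, which is ${\rm sgn}(y-x)$ at $T=0$. The Fermi
distribution then yields
\begin{equation}
g_r\equiv2\langle c_l^\dagger c_{l+r}\rangle-\delta_{r0}=(-i)^{r-1}a_r,\qquad
a_r=\frac1\pi\int_0^\pi w(\cos q)\sin(rq)\,dq .
\end{equation}
At $T=0$ and $r\ne0$, with $\theta=\arccos\min(y,1)$, this becomes
\begin{equation}\label{ar}
a_r=\frac{2\cos r\theta-1-(-1)^r}{\pi r}.
\end{equation}
The function $G_{l,l+r}$ of Ref.~\cite{Ye2020} is the real part of $g_r$. It
omits the even-$r$ terms, which are imaginary. They must be kept for
$\alpha>1$. Indeed, the ground-state energy per site is then
$-J'(1+y^2)/(2\pi)$, and its derivative with respect to $J'$ is
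$a_2/4=-(1-y^2)/(2\pi)\ne0$.

{\sf Two-spin state}~
Wick's theorem \cite{Lieb1961} gives $\langle\sigma_l^z\rangle=0$,
$\langle\sigma_0^z\sigma_m^z\rangle=-|g_m|^2$ and
$\langle S_0^+S_m^-\rangle=\frac12\det[g_{k-j+1}]_{j,k=0}^{m-1}$.
The phases $(-i)^{k-j}$ drop out of the determinant, so it is real. By
rotational symmetry about $z$, two spins at distance $m$ are in the
Bell-diagonal state
\begin{gather}
\rho=\tfrac14\big[I+\tau_m(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y)
-\zeta_m\,\sigma^z\otimes\sigma^z\big],\\
\tau_m=\det[a_{k-j+1}]_{j,k=0}^{m-1},\qquad \zeta_m=a_m^2 .
\end{gather}
We often drop the index $m$. The eigenvalues of $\rho$ are $(1-\zeta)/4$,
twice, and $(1+\zeta\pm2\tau)/4$. The Toeplitz matrix $[g_{k-j}]$ has a real
nonconstant symbol bounded by 1, so its spectrum lies in $(-1,1)$. Hence the
state of any block of spins has full rank, and so does $\rho$. In particular
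$\zeta<1$ and $2|\tau|<1+\zeta$.

The determinant $\tau_m$ factorizes. Let $A_N=\det[a_{k-j}]_{j,k=0}^{N-1}$,
with $A_0=1$. Since $a_{-r}=-a_r$, we have $A_N=0$ for odd $N$. For even $N$,
Theorem 4.2 of Basor and Ehrhardt \cite{Basor2002} states that
\begin{equation}
A_{2n}=P_n^2,\qquad
P_n=\det\Big[\frac1\pi\int(2x)^{j+k}w\Big]_{j,k=0}^{n-1}.
\end{equation}
The Desnanot--Jacobi identity for the matrix of size $m+1$ reads
$A_{m+1}A_{m-1}=A_m^2-(-1)^m\tau_m^2$. It follows that
$\tau_m=\pm P_{\lfloor m/2\rfloor}P_{\lceil m/2\rceil}$. A local unitary
reverses the sign of $\tau_m$, so we may take the plus sign. Changing the basis
from $(2x)^j$ to $p_j$, we obtain
\begin{equation}\label{fact}
\tau_m=\tau_m^0\,D_{\lfloor m/2\rfloor}(y)\,D_{\lceil m/2\rceil}(y),\qquad
D_n=\det M_n,\quad M_n(y)=\Big[\int p_jp_kw\Big]_{j,k=0}^{n-1},
\end{equation}
where $D_0=1$ and
\begin{equation}\label{tau0}
\tau_m^0=\prod_{l=0}^{m-1}r_{\lfloor l/2\rfloor},\qquad
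r_j=\frac{\Gamma(j+1)^2}{\Gamma(j+\frac12)\Gamma(j+\frac32)}.
\end{equation}
For $T=0$ and $\alpha\le1$ we have $M_n=I$, and $\tau_m^0$ is the known
correlator of the $XX$ chain \cite{Ovchinnikov2002}.

{\sf The two measures}~
The optimizations for Bell-diagonal states are known
\cite{Girolami2014,Fedorova2021,Wang2012}. We repeat them to identify the
optimal axis. The three operators $\sigma^\mu\otimes I$ connect different pairs
of Bell states, so $F(\vec r)=(r_x^2+r_y^2)F_x+r_z^2F_z$, with
\begin{equation}
F_x=\tau^2+\frac{(\tau^2-\zeta)^2}{1-\tau^2},\quad
F_z=\frac{2\tau^2}{1+\zeta},\quad
F_z-F_x=\frac{(\tau^2-\zeta^2)(1+\zeta-2\tau^2)}{(1+\zeta)(1-\tau^2)}.
\end{equation}
Since $1+\zeta>2\tau^2$, the LQFI is
\begin{equation}\label{Q}
Q_m=\begin{cases}F_x,&|\tau|\ge\zeta,\\ F_z,&|\tau|\le\zeta.\end{cases}
\end{equation}
The state $\widetilde\rho_{\vec r}$ has the double eigenvalues $(1\pm c)/4$,
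where $c^2=\tau^2(1-r_z^2)+\zeta^2r_z^2$. Its entropy is least for
$c=\max(|\tau|,\zeta)$. With this $c$ and $\eta(x)=(1+x)\log(1+x)$, the OWQD is
\begin{equation}\label{D}
\Delta_m=\tfrac14[\eta(\zeta+2\tau)+\eta(\zeta-2\tau)+2\eta(-\zeta)]
-\tfrac12[\eta(c)+\eta(-c)].
\end{equation}
This replaces the formula printed in Ref.~\cite{Ye2020}, whose term
$\log(1-2\tau)$ is undefined at $\tau_1^0=2/\pi$.

Both measures are comparable to $\tau^2$. For any $\vec r$, take a unit vector
$\vec e\perp\vec r$ in the $xy$ plane. The observable
$\vec e\cdot\vec\sigma\otimes\vec e\cdot\vec\sigma$ has mean $\tau$ in $\rho$
and mean 0 in $\widetilde\rho_{\vec r}$, so Pinsker's inequality bounds
$\Delta_m$ from below. Measuring along $z$ gives
$\Delta_m\le\frac14(1+\zeta)[\eta(s)+\eta(-s)]$ with $s=2\tau/(1+\zeta)$, and
$\eta(s)+\eta(-s)\le2s^2$. Therefore
\begin{equation}\label{comp}
\tau^2\le Q_m\le2\tau^2,\qquad \frac{\tau^2}{2\ln2}\le\Delta_m\le2\tau^2 .
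\end{equation}
For small $\tau$ and $\zeta$, Taylor expansion gives
\begin{equation}\label{small}
Q_m=\tau^2+O(\zeta^2+|\tau|^3),\qquad
(2\ln2)\Delta_m=\tau^2+O(\zeta^2+|\tau|^3).
\end{equation}

{\sf Distances $m=1,2,3$}~
At $T=0$ and $\alpha\ge1$ we have $D_1=y$ and $D_2=y^4-\frac34(1-y^2)^2$.
For $m=1$, $\tau=2y/\pi$ and $\zeta=\tau^2$. Then $Q_1=\tau^2$ and
$\Delta_1=\frac12[\eta(\tau)+\eta(-\tau)]$ are analytic for $\alpha>1$.
For $m=2$, $\tau=4y^2/\pi^2$ and $\zeta=4(1-y^2)^2/\pi^2$ cross at $y=1-y^2$.
Both measures thus have a second kink, at the golden ratio
$\alpha=(1+\sqrt5)/2$. For $m=3$, both measures vanish with $D_2$ at
$\alpha^2=1+2/\sqrt3$. The second kink and the zero are lost if the even-$r$
terms of (\ref{ar}) are omitted.

{\sf Number of zeros}~
Now let $b\in(0,\infty]$ be arbitrary. By (\ref{fact}) and (\ref{comp}), the
zeros of $Q_m$ and $\Delta_m$ are those of
$D_{\lfloor m/2\rfloor}D_{\lceil m/2\rceil}$. We regard $M_n(y)$ as the
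quadratic form $\int p^2w$ on polynomials of degree less than $n$, and allow
$y$ to be any real number.

The form is positive definite for $y\ge1$ and negative definite for $y=-1$. It
is continuous and strictly increasing in $y\in[-1,1]$. Each of its $n$ ordered
eigenvalues therefore vanishes exactly once in $(-1,1)$. To see that these $n$
points are distinct, note that
\begin{equation}\label{pos}
\int(y-x)v^2w>0\quad\text{for every real polynomial }v\ne0 .
\end{equation}
If $p\in\ker M_n$ and $p(y)=0$, then $p=(y-x)v$ and $\int pvw=0$, so $p=0$.
Thus the kernel has dimension at most one, and $D_n$ has exactly $n$ distinct
zeros. The substitution $x\to-x$ gives $D_n(-y)=(-1)^nD_n(y)$, so
$\lfloor n/2\rfloor$ of them are positive.

Moreover, $D_n$ and $D_{n+1}$ have no common zero. Otherwise we could choose
$p\in\ker M_n$ and $\tilde p\in\ker M_{n+1}$ with $p(y)=\tilde p(y)=1$. Then
$\tilde p-p=(y-x)v$ with $\deg v<n$, and $\int(\tilde p-p)vw=0$. By (\ref{pos}),
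$\tilde p=p$. But then $\int\tilde p\,(y-x)p\,w=0$ contradicts (\ref{pos}).

Consequently, at every temperature, both measures are strictly positive for
$\alpha\le1$, and the number of their zeros in $1<\alpha<\infty$ is exactly
\begin{equation}\label{count}
\lfloor m/4\rfloor\quad(m\text{ even}),\qquad (m-1)/2\quad(m\text{ odd}).
\end{equation}

For $0<y<1$, the number $\nu_n$ of zeros of $D_n$ in $(y,1)$ equals the number
of negative eigenvalues of $M_n(y)$. Restricting the form to the hyperplane
$p=(y-x)v$ changes this number by at most one. The restricted form is
$\int(y-x)v^2\omega$ with $\omega=(y-x)w$. By (\ref{gauss}), its negative index
is the number of zeros of $\phi_{n-1}$ to the right of $y$. Since
$\ln\omega(\cos q)$ is integrable, $\nu_n=n\theta/\pi+o(n)$. Hence the number of
zeros of either measure in $(1,\alpha)$ is
\begin{equation}\label{dens}
\frac{m}{2\pi}\arccos\frac1\alpha+o(m)\quad(m\text{ even}),\qquad
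\frac{m}{\pi}\arccos\frac1\alpha+o(m)\quad(m\text{ odd}).
\end{equation}
The zeros fill the phase $\alpha>1$, with a limiting density that does not
depend on the temperature.

{\sf Location of the first zero}~
Let $m\ge3$ and $n=\lceil m/2\rceil\ge2$. As $M_{\lfloor m/2\rfloor}$ is a
principal submatrix of $M_n$, the first zero $\alpha_m^*$ is the point where
$M_n$ ceases to be positive definite. Write $\delta^*=1-1/\alpha_m^*$. For
$0<y<1$ put $E_1=\delta\sqrt{1-y^2}$, so that $-E_1\le E\le0$ on $[y,1]$.

For the lower bound, let $\delta\le1/(2n^2)$. We have $E\ge E_1$ on
$[-y,y-\delta]$ and $E\ge0$ on $[-1,y]$. In terms of indicator functions,
\begin{equation}
\frac{w}{\tanh(bE_1)}\ge1-2\chi_{[y,1]}-\chi_{[y-\delta,y]}-\chi_{[-1,-y]} .
\end{equation}
Each of the three intervals has length $\delta$. By (\ref{chr}),
$\int p^2w>\tanh(bE_1)(1-2n^2\delta)\int p^2\ge0$ for $p\ne0$. Thus
$\delta^*>1/(2n^2)$.

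For the upper bound we show that $\delta^*<\frac52\lambda_n$. This is trivial
for $n=2$, where $\frac52\lambda_2>1$. For $n\ge3$ take
$\delta=\frac52\lambda_n<1$ and set $\mu=\tanh(bE_1)/E_1$. The function $\tanh$
is odd, increasing and concave on the positive axis. Hence $w\le\mu E$ on
$[y,1]$, while $w\le\mu\max(E,E_1)\le\mu(E+E_1)$ on $[-1,y]$. This gives
\begin{equation}\label{split}
\frac1\mu\int p^2w\le\int p^2E+E_1\int_{-1}^yp^2\,dx ,
\end{equation}
and the right side no longer depends on the temperature. Choose
$p=U_n(x)/(x-x_1)$ with $x_1=1-\lambda_n$. By (\ref{gauss}) and (\ref{cheb}),
\begin{equation}
\int p^2E=\frac{\pi(n+1)(y-x_1)}{1-x_1^2}\le-\frac{3\pi}4(n+1).
\end{equation}
For $x\le y$ we have $x_1-x\ge\frac35(1-x)$. Also $|U_n|$ is bounded both by
$n+1$ and by $(1-x^2)^{-1/2}$. Therefore
\begin{align}
E_1\int_{-1}^yp^2\,dx
&\le\frac{25}9(n+1)E_1\int_{-1}^y\frac{dx}{(1-x)^2\sqrt{1-x^2}}\nonumber\\
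&=\frac{25}{27}(n+1)(1+y)(2-y)\le\frac{25}{12}(n+1).
\end{align}
Since $25/12<3\pi/4$, the right side of (\ref{split}) is negative. We conclude
that, for every $b\in(0,\infty]$,
\begin{equation}
\frac1{2n^2}<\delta^*<\frac52\lambda_n\le\frac{5\pi^2}{4(n+1)^2}.
\end{equation}
Inserting $m/2\le n\le(m+1)/2$ proves (\ref{main}). Both estimates hold for each
$b$ separately, so they also bound the first zero when $\alpha$ is varied at
fixed $J/T$.

For $T>0$ the asymptotic constant can be found. Write $w=bE\,h_y$, where
$h_y(x)=\tanh(bE)/(bE)$ is positive and real analytic in $(x,y)$. At
$y=1-\delta^*$ the form is positive semidefinite and singular. Since
$y-x=(1-x)-\delta^*$, this means that
\begin{equation}\label{ray}
\delta^*=\min_{\deg p<n}
\frac{\int(1-x)p^2h_y\sqrt{1-x^2}}{\int p^2h_y\sqrt{1-x^2}} .
\end{equation}
If $h_y$ is replaced by 1, the minimum is $\lambda_n$ by (\ref{gauss}). Given
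$0<\varepsilon<1$, choose polynomials $R_1,R_2$ such that $R_1^2h_1$ and
$h_1/R_2^2$ lie in $(1-\varepsilon,1+\varepsilon)$ on $[-1,1]$, and let $d$
bound their degrees. By (\ref{main}), $h_y\to h_1$ uniformly as $n\to\infty$, so
the same inclusions hold for $h_y$ when $n$ is large. For a lower bound on
(\ref{ray}), use $\deg(R_2p)<n+d$. For an upper bound, restrict $p$ to multiples
of $R_1$. The result is
\begin{equation}
\frac{1-\varepsilon}{1+\varepsilon}\lambda_{n+d}\le\delta^*\le
\frac{1+\varepsilon}{1-\varepsilon}\lambda_{n-d}.
\end{equation}
As $n^2\lambda_n\to\pi^2/2$, we obtain
\begin{equation}\label{lim}
\lim_{m\to\infty}m^2(\alpha_m^*-1)=2\pi^2\qquad(0<T<\infty).
\end{equation}

At $T=0$ the zero lies closer to the critical point. Now
$\int p^2w=\int p^2-2\int_y^1p^2\,dx$, which is positive for $\delta\le1/n^2$ by
(\ref{chr}). Conversely, $p=\sum_{j<n}(j+\frac12)L_j$ has $\int p^2=n^2/2$, and
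the bound on $L_j'$ gives $p(x)\ge\frac12n^2[1-n^2(1-x)/4]$. At
$\delta=3/(2n^2)$ the interval $[y,1]$ therefore carries at least the fraction
$\frac23[1-(5/8)^3]=\frac{129}{256}>\frac12$ of $\int p^2$. Thus
\begin{equation}\label{T0}
\frac1{n^2}<\delta^*<\frac3{2n^2}\qquad(T=0).
\end{equation}

{\sf Ground-state singularities}~
Log-convexity of $\Gamma$ gives $(2j+1)/(2j+2)\le r_j\le1$. Hence $\tau_m^0$ is
nonincreasing and $\tau_{m+1}^0/\tau_m^0\ge m/(m+1)$, so that
$\tau_m^0\ge2/(\pi m)$. For $\alpha\le1$, Eq.~(\ref{ar}) now shows that
$\zeta\le\tau^2<\tau$. The transverse axis is optimal there and slightly beyond,
and both measures are constant for $\alpha\le1$.

From $M_n=I-2[\int_y^1p_jp_k\,dx]$ we get
$D_n'(1^-)=2\sum_{j<n}p_j(1)^2=n^2$. At $\alpha=1^+$ this gives
$d\tau/d\alpha=-\kappa\tau$ with $\kappa=\lceil m^2/2\rceil$, while (\ref{ar})
gives $d\zeta/d\alpha=-2m^2\zeta$. Differentiating (\ref{Q}) and (\ref{D}), we
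find the jumps
\begin{align}
Q_m'(1^+)&=-2\kappa\tau^2\frac{(1-\zeta)^2}{(1-\tau^2)^2}
+4m^2\zeta\,\frac{\tau^2-\zeta}{1-\tau^2},\label{jQ}\\
\Delta_m'(1^+)&=-\frac{\kappa\tau}2
\log\frac{(1+\zeta+2\tau)(1-\tau)}{(1+\zeta-2\tau)(1+\tau)}
-\frac{m^2\zeta}2\log\Big[1-\frac{4(\tau^2-\zeta)}{(1-\zeta)^2}\Big].
\label{jD}
\end{align}
Here $\tau=\tau_m^0$, and $\zeta$ is $4/(\pi m)^2$ for odd $m$ and 0 for even
$m$.

Because $\zeta\le\tau^2$, the first terms are at most $-2\kappa\tau^2$ and
$-\kappa\tau^2/\ln2$, respectively. The second terms vanish for $m=1$ and for
even $m$. For odd $m\ge3$ we have $\kappa\ge5$, $m^2\zeta<1/2$ and
$\tau^2\le[32/(3\pi^3)]^2<1/8$. Then
$4(\tau^2-\zeta)/(1-\zeta)^2\le4\tau^2<1/2$, and the second terms are at most
$3\tau^2$ and $2\tau^2/\ln2$. Both jumps are therefore strictly negative for
every $m$.

For $m\ge2$ this is never the only singularity. The case $m=2$ was treated
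above. For $m\ge3$, let $\theta^*=\arccos(1-\delta^*)$. Using (\ref{T0}) and
$s\le\arcsin s\le\pi s/3$ on $[0,\frac12]$, we get
$\sqrt2/n<\theta^*<\pi/(\sqrt3\,n)$. Hence $\pi/2<m\theta^*<3\pi/2$, and
$a_m\ne0$ at $\alpha_m^*$ by (\ref{ar}). The function $\tau^2-\zeta^2$, a
polynomial in $y$, is thus positive at $\alpha=1$ and negative at $\alpha_m^*$.
Where it changes sign, each measure passes from one analytic branch to a
different one. So both are nonanalytic at some point of $(1,\alpha_m^*)$,
although the ground-state energy is analytic for all $\alpha>1$.

{\sf Long-distance decay}~
Let $C=G(\frac12)G(\frac32)$, where $G$ is the Barnes function. Then
\begin{equation}
\prod_{j<n}r_j=\frac{C\,G(n+1)^2}{G(n+\frac12)G(n+\frac32)}\sim Cn^{-1/4},
\qquad (\tau_m^0)^2\sim\frac{2C^4}m .
\end{equation}
At $T=0$ and $\alpha\le1$, both $Q_m$ and $(2\ln2)\Delta_m$ are therefore
asymptotic to $2C^4/m$. By (\ref{jQ}) and (\ref{jD}), their derivative jumps are
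asymptotic to $-2C^4m$, and so grow with the distance.

At $T=0$ and fixed $\alpha>1$, $\tau_m$ is the Toeplitz determinant with symbol
$ie^{-iq}\,{\rm sgn}[\sin q\,(y-\cos q)]$. This symbol jumps at
$q_j=0,\theta,\pi,2\pi-\theta$. It can be written as
$B\prod_je^{i\beta_j([q-q_j]-\pi)}$, where $[\cdot]$ denotes reduction to
$[0,2\pi)$ and the $\beta_j$ are any half-odd integers with sum $-1$. The
Basor--Tracy formula, proved in Ref.~\cite{Deift2011}, states that the
determinant is the sum of
\begin{equation}
B^m\,m^{-\sum_j\beta_j^2}\prod_{j<k}|e^{iq_j}-e^{iq_k}|^{2\beta_j\beta_k}
\prod_jG(1+\beta_j)G(1-\beta_j)\,[1+o(1)]
\end{equation}
over the choices that minimize $\sum_j\beta_j^2$. There are four such choices,
with one $\beta_j=\frac12$ and the others $-\frac12$. In the order of the $q_j$
they have $B=1,e^{i\theta},-1,e^{-i\theta}$. Their products over $j<k$ are
$(\sin\theta)^{-1/2}$ times $1+\cos\theta$, $1$, $1-\cos\theta$ and $1$. Adding
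the four terms and using (\ref{small}), we get
\begin{equation}\label{far}
Q_m=\frac{16C^8}{m^2\sin\theta}
\cos^2(\lfloor m/2\rfloor\theta)\cos^2(\lceil m/2\rceil\theta)+o(m^{-2}),
\end{equation}
and the same expression for $(2\ln2)\Delta_m$. This is the form taken in the two
measures by the faster decay of correlations reported in Ref.~\cite{Antal1998}.

For $T>0$, write $w=(y-x)\omega$ with $\omega=b\,h_y\sqrt{1-x^2}$. Heine's
determinant formula for $\phi_n$ \cite{Szego} gives
\begin{equation}
P_n=\frac{\phi_n(y)}{\gamma_n}\prod_{j<n}\frac{4^j}{\pi\gamma_j^2}.
\end{equation}
The sum $\sum_{j<n}\phi_j(y)^2$ is the maximum of $p(y)^2/\int p^2\omega$ over
$\deg p<n$. It therefore lies within constant factors of $\sum_{j<n}U_j(y)^2$.
The latter diverges like a power of $n$ for $y\le1$, and like
$e^{2n\,{\rm arccosh}\,y}$ for $y>1$. Thus
$\limsup n^{-1}\ln|\phi_n(y)|={\rm arccosh}\max(y,1)$. Combining this with
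(\ref{sz}), (\ref{comp}) and
$\tau_m=P_{\lfloor m/2\rfloor}P_{\lceil m/2\rceil}$, we find
\begin{equation}\label{rate}
\limsup_{m\to\infty}\frac{\ln Q_m}{2m}
=\ln\frac b4+\frac1\pi\int_0^\pi\ln h_y(\cos q)\,dq
+{\rm arccosh}\max(1/\alpha,1),
\end{equation}
and likewise for $\Delta_m$. The right side equals
$\pi^{-1}\int_0^\pi\ln|w(\cos q)|\,dq<0$, the form familiar from the $XX$ chain
\cite{Barouch1971}. Its first two terms are analytic in $\alpha$. The last term
behaves as $\sqrt{2(1-\alpha)}$ just below $\alpha=1$ and vanishes above. The
decay rate thus has a cusp exactly at the quantum critical point, with the same
coefficient at every $T>0$.

{\sf Critical scaling}~
Finally, let $m\to\infty$ with
\begin{equation}
m^2(\alpha-1)/2\to u\in\mathbb R,\qquad m^3T/(2J')\to t\in[0,\infty).
\end{equation}
Take $n=\lfloor m/2\rfloor$ or $\lceil m/2\rceil$. Then $D_n=\det(1-K_n)$ on
$L^2(0,1)$, where $K_n$ is the step kernel
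\begin{equation}
K_n(\xi,\xi')=n\int p_{\lfloor n\xi\rfloor}\,p_{\lfloor n\xi'\rfloor}\,(1-w).
\end{equation}
For large $n$ and $x<0$ we have $1-w\le2e^{-b\sqrt{1+x}}$. This half of the
integral is therefore $O(n^2/b^2)=O(n^{-4})$.

For $x\ge0$ put $x=1-v^2/(2n^2)$. The Mehler--Heine formula \cite{Szego} gives
$L_{\lfloor n\xi\rfloor}(x)\to J_0(\xi v)$, where $J_0$ is the Bessel function.
Also $w\to\tanh[v(v^2-u)/t]$ almost everywhere, which for $t=0$ means
${\rm sgn}(v^2-u)$. Since $b/n^3$ is bounded below and
$\sqrt{1-x^2}\ge v/(\sqrt2\,n)$, there are constants $c_0,v_0>0$ such that
$1-w\le2e^{-c_0v^3}$ for $v\ge v_0$. By dominated convergence, the kernels $K_n$
are uniformly bounded and converge pointwise to
\begin{equation}
K(\xi,\xi')=\sqrt{\xi\xi'}\int_0^\infty J_0(\xi v)J_0(\xi'v)
\Big[1-\tanh\frac{v(v^2-u)}t\Big]v\,dv .
\end{equation}
Hadamard's inequality then allows the limit to be taken term by term in the
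Fredholm series. The odd extension of $w(\cos q)$ has at most four monotone
pieces on the circle, so $|a_m|\le4/(\pi m)$ and $\zeta$ is negligible in
(\ref{small}). We arrive at
\begin{equation}\label{scal}
\lim mQ_m=\lim(2\ln2)\,m\Delta_m=2C^4\,[\det(1-K)]^4 .
\end{equation}
A single function of $(u,t)$ describes both measures throughout the critical
region. At $t=0$ the determinant equals 1 for $u\le0$ and $1-u/2+O(u^2)$ for
small $u>0$, in agreement with the jump $-2C^4m$ found above.

\section{Conclusions}
We have obtained the LQFI and OWQD of the $XX$ chain with three-spin interaction
for every distance and temperature. In the ground state their derivatives jump
at $\alpha=1$ for all $m$, by the amounts (\ref{jQ}) and (\ref{jD}). For every
$m\ge2$ they are also singular at a point where only the optimal measurement
changes, so a singularity alone does not establish a transition.

The zeros give a criterion that survives heating. They occur only for
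$\alpha>1$, their number (\ref{count}) and density (\ref{dens}) are independent
of $T$, and the first of them obeys the uniform bound (\ref{main}). For $T>0$
the line $\alpha=1$ is not a thermodynamic transition. It is a disorder line in
the sense of Stephenson \cite{Stephenson1970}, and it stays exactly at the
quantum critical coupling.

At a zero the two-spin state is diagonal in a product basis, so the results on
zeros hold for every faithful measure of discord type. At fixed $T>0$ the signal
decreases exponentially with $m$, at the rate (\ref{rate}), so higher accuracy
requires more precise data. The proofs rely on a free-fermion dispersion that is
odd about $k=\pi/2$. They do not cover a magnetic field or an $S^zS^z$ coupling.

\end{document}
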